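\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\unit}{\mathbf{1}}

\title{3D structure of moving hadrons and its probabilistic interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Form factors define 3D distributions of charge, energy and stress in the Breit frame. For a moving hadron, the phase-space approach has so far given static distributions only in the transverse plane, and only with a quasi-probabilistic meaning. Here we label phase space by four-velocity instead of momentum. For any spin, local operator and wave packet, the expectation value is then exactly a superposition of rigidly moving, Lorentz-contracted Breit-frame distributions. We show that for every spin there are states in which this superposition is a genuine statistical mixture, and we establish two sharp limits on them. They can carry a given spin density matrix if and only if it has full rank, and they are never pure when the spin is non-zero. Their light-front probability density can fall off at the exponential rate $2M$, where $M$ is the hadron mass, but not faster.
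\end{abstract}

\section{Introduction}

Much of what we know about the spatial structure of hadrons comes from the form factors (FFs) of the electromagnetic current and of the energy-momentum tensor (EMT)~\cite{Burkert}. In the Breit frame (BF), they define 3D distributions of charge, energy and stress~\cite{Sachs,Polyakov}. A long-standing objection is that a wave packet narrow enough to resolve these distributions contains relativistic momenta~\cite{Burkardt,Miller19,Jaffe}. Light-front (LF) densities avoid this problem, but they are two-dimensional and display surprising features like the negative core of the neutron~\cite{Miller07}. Sharply localized packets lead to yet other densities~\cite{Epelbaum}.

The phase-space approach~\cite{LMT,Lorce20,Chen}, summarized in~\cite{Source}, connects the BF and LF pictures through 2D elastic frame (EF) distributions. It has been applied to spin-$1$ and spin-$3/2$ targets~\cite{LorceWang,Lee} and to all the components of the nucleon EMT~\cite{Won}, and an invertible map between the two pictures is known for spin $1$~\cite{Tezgin}. Two limitations remain. The first is that 3D distributions at fixed non-zero momentum involve an energy transfer, and become static only after projection onto the transverse plane~\cite{LMSW}. Similarly, writing a physical 3D density as a convolution over position requires an infinite series, of which the BF distribution is only the leading term~\cite{Li,Freese}. The second is that it is not known whether any actual state can be viewed as a statistical mixture of hadrons with BF structure.

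In this work we address both points. We first derive an exact 3D convolution formula involving only boosted BF distributions. We then obtain our main result, namely the existence of states with a positive weight in this formula, together with sharp limits on their polarization and localization.

The closest precursor of the convolution formula is a remark by Li \emph{et al.}~\cite{Li}, who use the same four-velocity as we do and note that, for a scalar target, only the Sachs density survives after a boost to the momentary rest frame. Covariant Wigner functions for massive particles of any spin were constructed in~\cite{Carinena}, and a Lorentz-scalar Wigner density was recently applied to collisions~\cite{Corral}. Positive relativistic Wigner functions have been found with other definitions~\cite{Campos,Kowalski}, without reference to internal structure. To our knowledge, the convolution formula for arbitrary spin and operator and the three results of Section~\ref{sec:prob} are new.

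\section{Phase-space formalism}

We consider a hadron of mass $M>0$ and spin $j$, with canonical states normalized as $\langle p',s'|p,s\rangle=2p^0(2\pi)^3\delta^{(3)}(\vec p\,'-\vec p)\,\delta_{s's}$. A pure or mixed state $\hat\rho$ is described by the matrix kernel $\rho(p,p')_{ss'}=\langle p,s|\hat\rho|p',s'\rangle$. Throughout, this kernel is assumed to be a Schwartz function of $(\vec p,\vec p\,')$, and FFs are assumed to be polynomially bounded. The expectation value of a local operator with Lorentz indices $a$ reads
\begin{equation}\label{start}
 \langle O^a(x)\rangle=\int[\ud p][\ud p']\,e^{i\Delta\cdot x}\sum_{s,s'}\rho(p,p')_{ss'}\,\langle p',s'|O^a(0)|p,s\rangle,\qquad [\ud p]=\frac{\ud^3p}{(2\pi)^32p^0},
\end{equation}
with $\Delta=p'-p$. We also write $P=(p'+p)/2$, $Q^2=-\Delta^2$ and $\tau=Q^2/(4M^2)$.

Each term in~\eqref{start} is static for an observer whose four-velocity satisfies $u\cdot\Delta=0$. If $u$ is assigned to the pair $(p,p')$ in a covariant way, it is invariant under the transformations that fix $p$ and $p'$, and so lies in their span. This leaves only $u=P/\sqrt{P^2}$. We therefore group the terms at fixed $u$, instead of at fixed $\vec P$ as in~\cite{Source}. Let $L_u\in SL(2,\mathbb C)$ be any transformation taking $(1,\vec 0)$ to $u$, and write
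\begin{equation}\label{vars}
 p=L_u(E,-\vec q/2),\qquad p'=L_u(E,\vec q/2),\qquad E=\sqrt{M^2+\vec q^{\,2}/4}=M\sqrt{1+\tau}.
\end{equation}
The Jacobian follows from $\delta(p^2-M^2)\,\delta(p'^2-M^2)=\frac12\,\delta(P^2+\frac14\Delta^2-M^2)\,\delta(P\cdot\Delta)$ and $\ud^4P=E^3\,\ud E\,\ud^3u/u^0$. In the rest frame of $u$ the two delta functions contribute $1/(2E)$ and $1/E$, so that
\begin{equation}\label{jac}
 [\ud p][\ud p']=[\ud u]\,\frac{\ud^3q}{(2\pi)^3}\,\frac{1+\tau}{2E},\qquad [\ud u]=\frac{M^2\,\ud^3u}{(2\pi)^32u^0}.
\end{equation}

We denote by $\rho_u(\vec q)_{ss'}=\langle-\tfrac{\vec q}{2},s|U^\dagger(L_u)\,\hat\rho\,U(L_u)|\tfrac{\vec q}{2},s'\rangle$ the kernel seen in the rest frame of $u$, and define the covariant Wigner distribution and the BF distribution as the spin matrices
\begin{align}
 W(\vec R,u)&=\int\frac{\ud^3q}{(2\pi)^3}\,e^{-i\vec q\cdot\vec R}\,(1+\tau)\,\rho_u(\vec q),\label{W}\\
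 O^a_B(\vec r)_{s's}&=\int\frac{\ud^3q}{(2\pi)^3}\,e^{-i\vec q\cdot\vec r}\,\frac{\langle\frac{\vec q}{2},s'|O^a(0)|-\frac{\vec q}{2},s\rangle}{2E}.\label{BF}
\end{align}
The latter has the same normalization as in~\cite{Source}. We now insert~\eqref{jac} in~\eqref{start}, sum over spins in the boosted basis, and use $U^\dagger(L)\,O^a(x)\,U(L)=S(L)^a{}_b\,O^b(L^{-1}x)$. The phase becomes $e^{-i\vec q\cdot\vec r_u(x)}$, where $\vec r_u(x)$ is the spatial part of $L_u^{-1}x$. The integral over $\vec q$ is then the Fourier transform of a product, i.e. a convolution, and we arrive at
\begin{equation}\label{conv}
 \boxed{\;\langle O^a(x)\rangle=\int\ud\Gamma\,\tr\!\big[W(\vec R,u)\,O^a_{\vec R,u}(x)\big],\qquad O^a_{\vec R,u}(x)=S(L_u)^a{}_b\,O^b_B\big(\vec r_u(x)-\vec R\big),\;}
\end{equation}
with $\ud\Gamma=[\ud u]\,\ud^3R$. This holds at every spacetime point and involves no expansion. The function $O^a_{\vec R,u}$ is the BF distribution carried rigidly along the worldline $t\mapsto L_u(t,\vec R)$, and all the dependence on the state is in $W$. There is no conflict with the infinite series of~\cite{Li,Freese}, where the convolution is over position alone.

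The matrix $W$ is Hermitian since $\rho_u(\vec q)^\dagger=\rho_u(-\vec q)$. Its integral over $\vec R$ is the momentum distribution $\rho_u(\vec 0)$, and hence $\int\ud\Gamma\,\tr W=1$. Another choice of $L_u$ rotates $\vec R$ and conjugates $W$ by a spin rotation. A translation of the state by $x_0$ shifts $\vec R$ by $\vec r_u(x_0)$, and a Lorentz transformation $\Lambda$ amounts to replacing $L_u$ by $\Lambda^{-1}L_u$ in $\rho_u$. The eigenvalues of $W$ are therefore Poincar\'e scalars on the space of timelike worldlines.

We will need the Wigner rotations explicitly. The pure boost from rest to $p$ is
\begin{equation}
 B(p)=\frac{1+\vec\sigma\cdot\vec y}{\sqrt{1-\vec y^{\,2}}},\qquad \vec y=\frac{\vec p}{p^0+M},\qquad 1-\vec y^{\,2}=\frac{2M}{p^0+M}.
\end{equation}
Defining the rotations $w,w'$ by $L_uB(-\vec q/2)=B(p)\,w$ and $L_uB(\vec q/2)=B(p')\,w'$, we have
\begin{equation}\label{rhou}
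 \rho_u(\vec q)=D(w)^\dagger\,\rho(p,p')\,D(w'),
\end{equation}
where $D$ is the spin-$j$ representation. Parity acts as $A\mapsto(A^\dagger)^{-1}$, which fixes rotations and inverts pure boosts. For $L_u=B(Mu)$, averaging the definition of $w$ with its parity image gives
\begin{equation}\label{wig}
 \sqrt{p^0+M}\;w=\sqrt{\tfrac12(1+u^0)(E+M)}\;\big[1-(\vec\sigma\cdot\vec y_u)(\vec\sigma\cdot\vec v)\big],\qquad \vec y_u=\frac{\vec u}{1+u^0},\quad \vec v=\frac{\vec q}{2(E+M)},
\end{equation}
and the same relation holds for $w'$ with $p\to p'$ and $\vec v\to-\vec v$. Averaging in the same way the identity $B(p)^{-1}B(p')=w\,B(\vec q/2)^2\,w'^{-1}$, where $B(\vec q/2)^2=(E+\vec\sigma\cdot\vec q/2)/M$, we find for any $L_u$
\begin{equation}\label{transport}
 \sqrt{1+\tau}\;ww'^{-1}=\frac{1-(\vec\sigma\cdot\vec y)(\vec\sigma\cdot\vec y\,')}{\sqrt{(1-\vec y^{\,2})(1-\vec y\,'^2)}},\qquad 1+\tau=\frac{d}{(1-\vec y^{\,2})(1-\vec y\,'^2)}.
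\end{equation}
The second relation is the determinant of the first, with $d=1-2\vec y\cdot\vec y\,'+\vec y^{\,2}\vec y\,'^2$.

\section{Light-front projection}

Let $a^\pm=(a^0\pm a^3)/\sqrt2$. In this section $L_u$ is the LF boost, which acts as $(L_ua)^+=\sqrt2\,u^+a^+$ and $(L_ua)_\perp=\vec a_\perp+\sqrt2\,a^+\vec u_\perp$. The worldline $(\vec R,u)$ then crosses the plane $x^+=0$ at the transverse position $\vec R_\perp$. Integrating $W$ over $R_z$ sets $q_z=0$, and we take $\vec q=Q\vec e_x$ with $Q$ of either sign. The momenta~\eqref{vars} become $p^+=p'^+=k^+$, $\vec p_\perp=\vec k_\perp-\vec q/2$ and $\vec p\,'_\perp=\vec k_\perp+\vec q/2$, where
\begin{equation}\label{kvar}
 k^+=Eu^+,\qquad\vec k_\perp=E\vec u_\perp,\qquad (1+\tau)\,[\ud u]=\frac{\ud k^+\ud^2k_\perp}{(2\pi)^32k^+}.
\end{equation}
The LF boost from rest to the momentum $(E,Q\vec e_x/2)$ factorizes as
\begin{equation}
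 \frac{1}{\sqrt{ME}}\begin{pmatrix}E&0\\ Q/2&M\end{pmatrix}=B(Q\vec e_x/2)\,e^{-i\theta\sigma_y/2},\qquad \tan\theta=\frac{Q}{2M},
\end{equation}
where the last factor is the Melosh rotation~\cite{Melosh}. Since LF helicity is unchanged by LF boosts, the kernel $\rho^\text{LF}$ in the LF helicity basis satisfies
\begin{equation}\label{melosh}
 \rho_u(Q\vec e_x)=e^{i\theta S_y}\,\rho^\text{LF}(p,p')\,e^{i\theta S_y}.
\end{equation}

We label the eigenstates of $S_y$ by $m$, and define the LF probability density $f_m\geq0$ by
\begin{equation}
 \int\ud^2b\,e^{i\vec q\cdot\vec b}f_m(k^+,\vec b)=\int\frac{\ud^2k_\perp}{(2\pi)^32k^+}\,\rho^\text{LF}_{mm}\big(k^+,\vec k_\perp-\tfrac{\vec q}{2};k^+,\vec k_\perp+\tfrac{\vec q}{2}\big).
\end{equation}
For a pure state this is the familiar $|\psi_m(k^+,\vec b)|^2/(4\pi k^+)$. The probability density for the transverse position of the hadron is $f(\vec b)=\sum_m\int\ud k^+f_m$. Combining~\eqref{W}, \eqref{kvar} and~\eqref{melosh}, we obtain for any bounded function $h$
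\begin{equation}\label{marg}
 \int\ud\Gamma\,h(u^+)\,W_{mm}\,e^{iQR_x}=\left(\frac{2M+iQ}{2M-iQ}\right)^{\!m}\int\ud k^+\ud^2b\;h\!\left(\frac{k^+}{E}\right)f_m(k^+,\vec b)\,e^{iQb_x}.
\end{equation}

For $j=0$ and $h=1$, this says that the marginal of $W$ on a null plane is the true probability density $f$. Replacing $2E$ by another function $2N(Q^2)$ in~\eqref{BF} preserves~\eqref{conv} provided that the integrand of~\eqref{W} is multiplied by $N/E$, but it spoils this marginal unless $N=E$. The normalization used in~\cite{Source} is thus singled out.

\section{Probabilistic interpretation}\label{sec:prob}

We call a state \emph{Wigner-positive} if the matrix $W(\vec R,u)$ is positive semi-definite everywhere. This property is Poincar\'e invariant. When it holds, $\tr W\,\ud\Gamma$ is a probability measure and $W/\tr W$ is a spin density matrix. Eq.~\eqref{conv} is then an ordinary average, with the same weights for all local operators, over hadrons with a definite trajectory and a BF internal structure. We will prove the following statements.
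\begin{itemize}
 \item[(A)] \emph{Existence. For every $j$ and every length $a>0$, there is a Wigner-positive state with $W\propto\unit$ and momentum distribution proportional to $e^{-2ap^0}$.}
 \item[(B)] \emph{Polarization. In a Wigner-positive state, $\rho(p,p)$ has rank $2j+1$ on a dense subset of the region where it does not vanish. In particular, no pure state with $j>0$ is Wigner-positive. Conversely, for every spin density matrix $\varrho$ of full rank there is a Wigner-positive state with $\rho(p,p)\propto\varrho$ for all $p$.}
 \item[(C)] \emph{Localization. In a Wigner-positive state, on every null plane and for every transverse unit vector $\vec e$,
 \begin{equation}\label{tail}
  \int\ud^2b\,f(\vec b)\cosh(2M\vec e\cdot\vec b)=\infty.
 \end{equation}
 The rate $2M$ is optimal for every $j$: in the states of} (A)\emph{, $\int\ud^2b\,f(\vec b)\cosh(\lambda\vec e\cdot\vec b)$ is finite for all $|\lambda|<2M$ on every null plane through the origin.}
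\end{itemize}

\paragraph{Existence.}
A matrix kernel is positive if it defines a positive semi-definite operator. We start from the generating function of the Legendre polynomials,
\begin{equation}
 d^{-1/2}=\sum_{l\geq0}|\vec y|^l|\vec y\,'|^l\,P_l(\hat y\cdot\hat y').
\end{equation}
It is a positive kernel, because $P_l$ is a positive multiple of the projector onto the spherical harmonics of degree $l$. Acting on it with $1+\vec y\cdot\vec\nabla_y+\vec\sigma\cdot\vec L$, where $\vec L=-i\vec y\times\vec\nabla_y$, and using $\vec\nabla_yd^{-1/2}=(\vec y\,'-\vec y\,'^2\vec y)\,d^{-3/2}$, we get
\begin{equation}
 \frac{1-(\vec\sigma\cdot\vec y)(\vec\sigma\cdot\vec y\,')}{d^{3/2}}=\sum_{l\geq0}|\vec y|^l|\vec y\,'|^l\,(l+1+\vec\sigma\cdot\vec L)\,P_l(\hat y\cdot\hat y').
\end{equation}
This is the Szeg\H{o} kernel of Clifford analysis~\cite{Brackx}. It is also positive, because $l+1+\vec\sigma\cdot\vec L$ has eigenvalues $2l+1$ and $0$ on spinor harmonics of degree $l$. By~\eqref{transport}, the two kernels coincide with $(1+\tau)^{-1/2}$ and $(1+\tau)^{-1}ww'^{-1}$, up to positive factors of the form $\phi(p)\phi(p')$. Tensor products of positive kernels are positive. We square the first kernel for $j=0$, and restrict the $2j$-th tensor power of the second to symmetric tensors for $j>0$. This shows that
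\begin{equation}\label{state}
 \rho(p,p')=C\,e^{-a(p^0+p'^0)}\,(1+\tau)^{-\nu}\,D(ww'^{-1}),\qquad\nu=\max(1,2j),
\end{equation}
is a density matrix. Since $\int[\ud u]\,e^{-2aEu^0}=M^2K_1(2aE)/(8\pi^2aE)$, its trace is one for $C=8\pi^2a/[(2j+1)MK_1(2aM)]$. The exponentials are Kaiser's coherent states~\cite{Kaiser}, and the scalar kernels $(1+\tau)^{-\nu}$ are known from the theory of causal localization, see e.g.~\cite{DeRosa}.

By~\eqref{rhou}, this state has $(1+\tau)\rho_u(\vec q)=C\,(1+\tau)^{1-\nu}e^{-2aEu^0}\,\unit$. The Fourier transform of the exponential is the positive function~\cite{Lieb}
\begin{equation}\label{G}
 \mathcal G_u(\vec R)=\frac{2M^2au^0}{\pi^2\zeta^2}\,K_2(2M\zeta),\qquad\zeta=\sqrt{\vec R^2+(au^0)^2}.
\end{equation}
For $j\leq1/2$ we have simply $W=C\,\mathcal G_u\,\unit$. For higher spin, $\mathcal G_u$ is convolved $\nu-1$ times with $M^2e^{-2MR}/(\pi R)$, the Fourier transform of $(1+\tau)^{-1}$. In all cases $W>0$, which proves (A).

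\paragraph{Polarization.}
Let the state be Wigner-positive, and let $\Omega$ be a non-empty open set of momenta on which $\rho(p,p)\neq0$. Choose a point $p_*\in\Omega$ where the rank takes its largest value $r\geq1$, and boost it to rest. We use $L_u=B(Mu)$ and denote by $\mathcal N(p)$ the null space of $\rho(p,p)$. For $\vec u$ and $\vec q$ small, continuity ensures that $\rho(p,p)$ and $\rho(Mu,Mu)$ have rank $r$, and that $\rho(p,p')$ has rank at least $r$.

Positivity of $\hat\rho$ implies that $\xi^\dagger\rho(p,p')=0$ for all $\xi\in\mathcal N(p)$. Counting dimensions, $\mathcal N(p)$ is then the whole left null space of $\rho(p,p')$. Next, take $\xi\in\mathcal N(Mu)$. The function $\xi^\dagger W\xi$ is non-negative and its integral over $\vec R$ vanishes, so that $\xi^\dagger W(\vec R,u)=0$ for all $\vec R$. Hence $\xi^\dagger\rho_u(\vec q)=0$, and~\eqref{rhou} shows that $D(w)\xi$ is a left null vector of $\rho(p,p')$. We conclude that
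\begin{equation}
 D(w)\,\mathcal N(Mu)=\mathcal N(p).
\end{equation}
For $\vec u=\vec 0$ we have $w=1$, so that $\mathcal N(p)=\mathcal N(p_*)$ for all $p$ near $p_*$. This fixed subspace is therefore invariant under $D(w)$ with
\begin{equation}
 w\propto1-\vec y_u\cdot\vec v-i\vec\sigma\cdot(\vec y_u\times\vec v)
\end{equation}
for all small $\vec y_u$ and $\vec v$. These Thomas--Wigner rotations have arbitrary axes and arbitrary small angles, and so they generate $SU(2)$. As $D$ is irreducible and $r\geq1$, we must have $\mathcal N(p_*)=\{0\}$. Since $\Omega$ was arbitrary, the points of full rank are dense. A pure state has rank at most one, and is thus excluded for $j>0$. This contrasts with the non-relativistic case, where Gaussian packets have a positive Wigner function~\cite{Hudson} and can be fully polarized.

For the converse, let $\varrho$ have full rank. We choose an integer $n\geq j+3$ and a probability density $g(\vec X)\propto\exp(-\sqrt{1+\vec X^2/\ell^2})$, with Fourier transform $\tilde g(\vec\Delta)=\int\ud^3X\,e^{i\vec\Delta\cdot\vec X}g(\vec X)$. The kernel
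\begin{equation}
 \rho(p,p')\propto\big[(p^0+M)(p'^0+M)\big]^j\,e^{-a(p^0+p'^0)}\,(1+\tau)^{-n}\,\tilde g(\vec\Delta)\,\varrho
\end{equation}
is a product of positive kernels, and its diagonal is proportional to $\varrho$. We extend $D$ to all $2\times2$ matrices as a homogeneous polynomial of degree $2j$. Eqs.~\eqref{rhou} and~\eqref{wig} then give
\begin{equation}
\begin{aligned}
 (1+\tau)\rho_u(\vec q)&\propto(1+u^0)^{2j}\,e^{-2aEu^0}\,\tilde g(\vec q_\perp,u^0q_\parallel)\,\tilde A_u(\vec q),\\
 \tilde A_u(\vec q)&=(1+\tau)^{1-n}\Big(\frac{E+M}{2M}\Big)^{2j}D\big(1-(\vec\sigma\cdot\vec v)(\vec\sigma\cdot\vec y_u)\big)\,\varrho\,D\big(1+(\vec\sigma\cdot\vec y_u)(\vec\sigma\cdot\vec v)\big),
\end{aligned}
\end{equation}
where $\parallel$ and $\perp$ refer to the direction of $\vec u$. The matrix $\tilde A_u$ is a polynomial in the bounded vector $\vec y_u$. Its coefficients are analytic for $|\mathrm{Im}\,\vec q\,|\leq M$, where they decay like $|\vec q|^{2+2j-2n}$ or faster and are thus integrable. Shifting the contour, we see that its Fourier transform obeys $\|A_u(\vec R)\|\leq c\,e^{-MR}$, with $c$ independent of $u$ and $\ell$. Moreover $\int\ud^3R\,A_u=\tilde A_u(\vec 0)=\varrho$.

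The Fourier transform of the factor $\tilde g$ is $g_u(\vec R)=g(\vec R_\perp,R_\parallel/u^0)/u^0$, which satisfies $|\vec\nabla\ln g_u|\leq1/\ell$. It follows that
\begin{equation}
 \left\|\frac{(g_u*A_u)(\vec R)}{g_u(\vec R)}-\varrho\right\|\leq c\int\ud^3R'\,e^{-MR'}\big(e^{R'/\ell}-1\big)
\end{equation}
for all $\vec R$ and $u$. For $\ell$ large enough, the right-hand side is below the smallest eigenvalue of $\varrho$, and the Hermitian matrix $g_u*A_u$ is positive everywhere. So is $W\propto(1+u^0)^{2j}\,\mathcal G_u*g_u*A_u$, which completes the proof of (B).

\paragraph{Localization.}
We use a classical property of characteristic functions~\cite[Ch.~7]{Lukacs}. If $\mu$ is a finite positive measure on the line and $\int\mu(\ud x)\,e^{iQx}$ extends analytically to the strip $|\mathrm{Im}\,Q|<2M$, then for real $|\lambda|<2M$ the integral $\int\mu(\ud x)\,e^{\lambda x}$ converges and equals this extension at $Q=-i\lambda$.

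By Poincar\'e invariance it suffices to consider the plane $x^+=0$ and $\vec e=\vec e_x$. Suppose that the state is Wigner-positive and that the integral~\eqref{tail} is finite. We pick a value of $m$ for which $f_m$ is not identically zero, and set $h(u^+)=1/(1+u^+)$ in~\eqref{marg}. The left-hand side is the Fourier transform of a positive measure $\mu(\ud R_x)$, which is non-zero as one sees by setting $Q=0$. In the strip $|\mathrm{Im}\,Q|<2M$, the function $E=\sqrt{M^2+Q^2/4}$ is analytic with $\mathrm{Re}\,E>0$, so that $|h(k^+/E)|=|E/(E+k^+)|\leq1$. The right-hand side is then analytic in the strip by our assumption, and we obtain for $|\lambda|<2M$
\begin{equation}\label{laplace}
 \int\mu(\ud R_x)\,e^{\lambda R_x}=\left(\frac{2M+\lambda}{2M-\lambda}\right)^{\!m}\int\ud k^+\ud^2b\,\frac{E_\lambda}{E_\lambda+k^+}\,f_m(k^+,\vec b)\,e^{\lambda b_x},\qquad E_\lambda=\sqrt{M^2-\tfrac{\lambda^2}{4}}.
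\end{equation}
Now let $|\lambda|\to2M$, with the sign chosen such that $m\lambda\leq0$. The prefactor is at most one, and the integral on the right tends to zero by dominated convergence since $E_\lambda\to0$. The left-hand side, however, stays above $\int\mu(\ud R_x)\,e^{-2M|R_x|}>0$. This contradiction proves~\eqref{tail}.

For the states~\eqref{state}, we set $h=1$ in~\eqref{marg}, divide by the prefactor and sum over $m$, to find
\begin{equation}\label{fhat}
 \tilde f(Q)\equiv\int\ud^2b\,f(\vec b)\,e^{iQb_x}=(1+\tau)^{\frac12-\nu}\,\frac{K_1(2aE)}{K_1(2aM)}\;\frac{1}{2j+1}\sum_{m=-j}^j\left(\frac{2M-iQ}{2M+iQ}\right)^{\!m}.
\end{equation}
This function is analytic for $|\mathrm{Im}\,Q|<2M$, and so all the exponential moments of $f$ with $|\lambda|<2M$ are finite. The state is rotationally invariant, which extends the conclusion to every direction and every null plane through the origin. This completes the proof of (C).

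In particular, a packet with a Gaussian LF density is never Wigner-positive, however broad it is. The scale $2M$ comes from the branch point of the relativistic energy, as in Hegerfeldt's study of exponentially localized states~\cite{Hegerfeldt}.

For $j>0$, the three statements also hold with the Sachs normalization $N=M$. Indeed, $W$ is then convolved with the positive Fourier transform of $M/E$, so that our examples remain positive, and the rank argument is unchanged. In~\eqref{laplace} we may take $m=j$ thanks to (B), and the additional factor $M/E_\lambda$ is compensated by the prefactor, which is of order $E_\lambda^{2j}$.

\section{Electromagnetic current}

For a spin-$1/2$ target, the BF distributions are given in terms of the Sachs FFs by~\cite{Source}
\begin{equation}
 J^0_B(\vec r)=e\int\frac{\ud^3q}{(2\pi)^3}\,e^{-i\vec q\cdot\vec r}\,\frac{M}{E}\,G_E(Q^2),\qquad \vec J_B(\vec r)=e\int\frac{\ud^3q}{(2\pi)^3}\,e^{-i\vec q\cdot\vec r}\,\frac{\vec\sigma\times i\vec q}{2E}\,G_M(Q^2).
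\end{equation}
The 3D charge distribution of a nucleon moving with velocity $\beta$ along the $z$-axis follows from~\eqref{conv},
\begin{equation}\label{moving}
 J^0_{\vec 0,u}(x)=\gamma\,\big(J^0_B+\beta J^3_B\big)\big(\vec x_\perp,\gamma(z-\beta t)\big),\qquad\gamma=(1-\beta^2)^{-1/2},
\end{equation}
just as for a classical body. Integrating over $z$ gives the 2D Fourier transform of
\begin{equation}\label{proj}
 \frac{e}{\sqrt{1+\tau}}\left[G_E(Q^2)+\beta\,\frac{(\vec\sigma\times i\vec q)_z}{2M}\,G_M(Q^2)\right].
\end{equation}
The EF distribution of~\cite{Source} is recovered by inserting the $Q$-dependent velocity $\beta=P_z/\sqrt{P_z^2+E^2}$ together with the Wigner rotations. In~\eqref{conv}, both effects belong to the wave packet.

This sheds some light on the LF distortions. With $L_u$ the LF boost, the factors of $u^+$ cancel between $j^+$ and $\ud x^-$, so that at $x^+=0$
\begin{equation}\label{LFconv}
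 \int\ud x^-\,\langle j^+(x)\rangle=\int\ud^2R_\perp\,\tr\!\left[W_\perp(\vec R_\perp)\int\ud z\,\big(J^0_B+J^3_B\big)(\vec x_\perp-\vec R_\perp,z)\right],
\end{equation}
where $W_\perp=\int[\ud u]\,\ud R_z\,W$. The integral over $z$ is given by~\eqref{proj} with $\beta=1$. For a state that is unpolarized in LF helicity, $\rho^\text{LF}\propto\unit$, we find from~\eqref{melosh}
\begin{equation}
 W_\perp=\frac12\left[1-\frac{\vec\sigma\cdot(\vec e_z\times\vec\nabla)}{2M}\right](\kappa*f),\qquad\kappa(b)=\frac{M\,e^{-2Mb}}{\pi b},
\end{equation}
with $\kappa$ the 2D Fourier transform of $(1+\tau)^{-1/2}$. The trace in~\eqref{LFconv} then yields $f$ convolved with the Fourier transform of $(G_E+\tau G_M)/(1+\tau)=F_1$, in agreement with~\cite{Rinehimer,Lorce20}. In the limit of a transversely localized state,
\begin{equation}
 W_\perp(\vec b)\to\frac{\kappa(b)}{2}\left[1+\left(1+\frac{1}{2Mb}\right)\vec\sigma\cdot(\vec e_z\times\hat b)\right].
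\end{equation}
The magnetic term in $F_1$, which produces the negative core of the neutron~\cite{Lorce20}, thus comes from a vortex of rest-frame spin in the wave packet. Its degree of polarization exceeds one at every $b$.

The states~\eqref{state} contain no such vortex. Since $W\propto\unit$ and $\vec J_B$ is traceless, their current is
\begin{equation}\label{GEonly}
 \langle j^\mu(x)\rangle=2C\int\ud\Gamma\;\mathcal G_u(\vec R)\,u^\mu\,J^0_B\big(\vec r_u(x)-\vec R\big).
\end{equation}
It is an exact probability average of moving BF charge distributions, and it does not depend on $G_M$ at any point or time. Eq.~\eqref{fhat} reduces to $\tilde f=K_1(2aE)/[(1+\tau)K_1(2aM)]$, and the LF charge density~\eqref{LFconv} is the Fourier transform of $e\tilde fG_E$, with $G_E$ in the place of $F_1$. The transverse size of the packet is
\begin{equation}
 \langle\vec b^{\,2}\rangle=\frac{1}{M^2}\left[\frac32+aM\,\frac{K_0(2aM)}{K_1(2aM)}\right].
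\end{equation}
For $a\to0$ the momenta become ultra-relativistic, $f$ tends to $(2M^2/\pi)\,e^{-2Mb}$, and the root-mean-square size tends to $0.26$ fm. The probabilistic interpretation therefore requires neither slow motion nor a packet larger than the nucleon.

\section{Energy-momentum tensor}

Eq.~\eqref{conv} does not rely on a conservation law, and so applies separately to the quark and gluon parts of the EMT. For the total symmetric EMT of the nucleon, the BF distribution consists of an energy density $\varepsilon(r)$, a momentum density $\vec\pi(\vec r)$ linear in $\vec\sigma$, an isotropic pressure $p(r)$ and a pressure anisotropy $s(r)$~\cite{Polyakov,LMT}. Each point of phase space carries the tensor
\begin{equation}\label{EMT}
 T^{\mu\nu}_{\vec R,u}(x)=\left(\varepsilon+p-\tfrac{s}{3}\right)u^\mu u^\nu-\left(p-\tfrac{s}{3}\right)g^{\mu\nu}+s\,n^\mu n^\nu+u^\mu\pi^\nu+\pi^\mu u^\nu,
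\end{equation}
where $n=L_u(0,\hat r)$, $\pi=L_u(0,\vec\pi)$, and all functions are evaluated at $\vec r=\vec r_u(x)-\vec R$. This has the following consequences:
\begin{itemize}
 \item The BF condition $\nabla^iT^{i\nu}_B=0$ implies that $\partial_\mu T^{\mu\nu}_{\vec R,u}=0$. Mechanical equilibrium thus holds in 3D for each worldline separately, with the same functions $p(r)$ and $s(r)$ at every velocity.
 \item The von Laue condition gives $\int\ud^3r\,T^{\mu\nu}_B=M\delta^\mu_0\delta^\nu_0$, and hence $\int\ud^3x\,T^{0\nu}_{\vec R,u}=Mu^\nu$. Each worldline carries an on-shell four-momentum.
 \item In the states~\eqref{state} the terms with $\pi^\mu$ drop out, and $\langle T^{\mu\nu}(x)\rangle$ is a probability average of moving anisotropic fluid spheres. Inequalities that are stable under boosts and averages are then inherited from the BF. For example, if $\varepsilon+p+\frac23s$ and $\varepsilon+p-\frac13s$ are non-negative for all $r$, then $\langle T^{\mu\nu}(x)\rangle$ obeys the null energy condition everywhere.
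\end{itemize}

\section{Conclusions}

When phase space is labeled by four-velocity, the BF distributions describe the 3D structure of a hadron of any spin in any state of motion, without recoil corrections. Lorentz contraction takes its classical form, and the Wigner rotations behind the LF distortions become part of the wave packet. The average over the motion of the hadron is in general quasi-probabilistic, but it is strictly probabilistic for explicit families of mixed states. Thomas precession forbids complete polarization in such states, and their LF density cannot decay at a rate larger than $2M$. Both limits are sharp.

These limits concern the weight $W$, which serves for all local operators at once, and they do not exclude that a single operator could be reproduced by some other positive weight. We have also not settled whether a pure state of a spin-$0$ hadron can be Wigner-positive.

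\end{document}
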